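\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\bH}{{\bf H}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bv}{{\bf v}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\del}{\partial}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Charged Kerr-NUT-AdS Solutions and New Black Holes\\
in Seven-Dimensional Gauged Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add a NUT parameter to the general rotating black hole of
seven-dimensional gauged supergravity, keeping the two charges and the three
rotation parameters independent. The resulting seven-parameter family is built
from a symmetric $2\times2$ matrix polynomial of degree two. In this form all
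the equations of motion, including the odd-dimensional self-duality condition,
can be proved by hand, and we give the proof in full. A scaling limit of the
family yields regular non-extremal rotating black holes with magnetic flux,
whose horizons are circle bundles over the product of $S^2$ with a surface of
any genus greater than one. They have no Misner strings, and no closed timelike
curves outside the horizon.
\end{abstract}

\section{Introduction}

Maximal gauged supergravity in seven dimensions \cite{ppvn} descends from
eleven dimensions on $S^4$ \cite{nvvn}, and its black holes describe thermal
states of the six-dimensional $(2,0)$ theory. They can carry two charges and
three angular momenta. Chong, Cveti\v c, L\"u and Pope \cite{cclp} found the
solution with two charges and equal angular momenta. Chow \cite{chow07} treated
equal charges and arbitrary angular momenta, and the case of two charges with a
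single rotation was solved in \cite{wu7,chow11}. The general six-parameter black
hole was finally obtained by Bobev, David, Hong and Mouland \cite{bdhm}, in a
form similar to Wu's five-dimensional solution \cite{wu5}.

The neutral Kerr-AdS metric in seven dimensions admits one further parameter,
of NUT type \cite{clp}. It has been combined with two charges in the ungauged
theory \cite{chow08}. In the gauged theory, Faedo, Fontanarossa and Martelli
\cite{ffm} added a NUT parameter to the two-charge solution with a single
rotation. There has also been much recent progress on the analogous problem in
four dimensions \cite{malu,wuwu,wangzheng}. As far as we know, no
seven-dimensional solution has been given that contains both the general black
hole of \cite{bdhm} and the Kerr-NUT-AdS metric of \cite{clp}. We construct one
here.

We work in the $U(1)\times U(1)$ truncation, in the conventions of
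\cite{chow07,bdhm}:
\begin{align}
{\cal L}_7={}&R\,{*1}-\tfrac12{*d\varphi_i}\wedge d\varphi_i
-\tfrac12\sum_{I=1}^2X_I^{-2}\,{*F^I}\wedge F^I
-\tfrac12(X_1X_2)^2\,{*F_{(4)}}\wedge F_{(4)}\nonumber\\
&+2g^2\big[8X_1X_2+4X_1^{-1}X_2^{-2}+4X_1^{-2}X_2^{-1}-(X_1X_2)^{-4}\big]{*1}
\nonumber\\
&+gF_{(4)}\wedge A_{(3)}+F^1\wedge F^2\wedge A_{(3)}\,,\label{lag}
\end{align}
where $F^I=dA^I$, $F_{(4)}=dA_{(3)}$ and
$X_{1,2}=\exp(-\varphi_1/\sqrt{10}\mp\varphi_2/\sqrt2)$. The self-duality
condition is
\begin{equation}
G\equiv(X_1X_2)^2\,{*F_{(4)}}
=2gA_{(3)}+\tfrac12(A^1\wedge F^2+A^2\wedge F^1)-dA_{(2)}\,.\label{sd}
\end{equation}
We choose units with $g=1$ and change variables according to
\begin{equation}
X_I=\frac{Z^{2/5}}{H_I}\,,\quad Z=H_1H_2\,,\quad T=H_1+H_2\,,\quad
\chi=\tfrac12\ln\frac{H_1}{H_2}\,,\qquad ds_7^2=Z^{1/5}\,ds^2\,.\label{frame}
\end{equation}
From now on all contractions and duals refer to the string-frame metric $ds^2$,
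and $\Div=Z^{-1/2}\nabla_mZ^{1/2}$ acts on the first index. The form-field
equations are
\begin{gather}
dG=2F_{(4)}+F^1\wedge F^2\,,\qquad F_{(4)}=-Z^{1/2}\,{*G}\,,\label{eomG}\\
\Div\Big(\frac{H_1}{H_2}F^1\Big)^n=\tfrac12G^{npq}F^2_{pq}\,,\qquad
\Div\Big(\frac{H_2}{H_1}F^2\Big)^n=\tfrac12G^{npq}F^1_{pq}\,.\label{eomF}
\end{gather}
The metric and scalar equations follow by varying, at fixed $G$, the density
\[
Z^{1/2}\sqrt{-\det g}\,\Big[R+\del\ln H_1\cdot\del\ln H_2
-\tfrac14\sum_I\frac{H_I^2}{Z}(F^I)^2-\tfrac1{12}G^2+2(8+4T-Z)\Big].
\]
With ${\cal R}_{mn}\equiv R_{mn}-\frac12\nabla_m\nabla_n\ln Z$, the equations
for the metric and $Z$ are equivalent to
\begin{align}
{\cal R}_{mn}&=\del_m\chi\,\del_n\chi
+\tfrac12\sum_I\frac{H_I^2}{Z}F^I_{mp}F^I_n{}^p
+\tfrac14G_{mpq}G_n{}^{pq}+(2Z-4T)\,g_{mn}\,,\label{eomR}\\
\Div\del\ln Z&=\tfrac12\sum_I\frac{H_I^2}{Z}(F^I)^2+\tfrac13G^2+32-24T+16Z\,.
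\label{eomZ}
\end{align}
The equation for $\chi$ will not be needed explicitly.

The earlier solutions were guessed and then confirmed by direct substitution,
usually by computer. Their metric functions are lengthy, and they do not reveal
where another parameter might go. Our starting point is the observation that the
radial function of \cite{bdhm} is the determinant of a $2\times2$ matrix
polynomial. This suggests the generalisation, and it also reduces the field
equations to identities between divided differences.

In section 2 we rewrite the known black hole in matrix form. Section 3 presents
the new solution. Section 4 proves that it satisfies the field equations,
without relying on any earlier verification, and shows that the new parameter
cannot be removed. In section 5 we obtain regular black holes with
non-spherical horizons as a limit. Section 6 contains our conclusions.

\section{Charged Rotating Black Holes without NUT Parameter}

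Throughout the paper, Greek indices run over $1,2,3$ and are summed only where
shown. When $\mu,\nu,\lambda$ appear together they are distinct. We write
$x_{\mu\nu}=x_\mu-x_\nu$ and $U_\mu=x_{\mu\nu}x_{\mu\lambda}$.

The black hole of \cite{bdhm} has parameters
$(m,a_1,a_2,a_3,\delta_1,\delta_2)$. Replace its coordinates $(r,y,z,t)$ by
$x_1=-r^2$, $x_2=y^2$, $x_3=z^2$, $\phi_0=t$. Put $a_0=1$,
$s_I=\sinh\delta_I$, $c_I=\cosh\delta_I$, $q_I=2ms_I^2$, and
\[
\bar P(s)=\prod_{i=0}^3(s-a_i^2)\,,\qquad
N(s)=s^2-\tfrac12s\sum_{i=0}^3a_i^2-a_1a_2a_3\,,\qquad
E(s)=\frac{N^2-\bar P}{s}\,.
\]
Note that $E$ is a linear polynomial. Equations (3.1)--(3.3) of \cite{bdhm}
then read, up to a gauge transformation,
\begin{align}
ds^2&=\sum_\mu\frac{U_\mu\,dx_\mu^2}{4P_\mu}
+\sum_{i=0}^3\frac{\prod_\mu(x_\mu-a_i^2)}{\bar P'(a_i^2)}\,d\phi_i^2
+\frac{1-H_1^{-1}}{1-q_2/q_1}K_1^2+\frac{1-H_2^{-1}}{1-q_1/q_2}K_2^2\,,
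\nonumber\\
A^I&=(1-H_I^{-1})K_I\,,\qquad H_I=1+\frac{q_I}{U_1}\,,\qquad
K_I=\frac{\xi_I\,\ell}{q_I}\,.\label{bdhm}
\end{align}
Here $P_2=\bar P(x_2)$, $P_3=\bar P(x_3)$, and $P_1$ is the radial function
$r^2U(r)$ of that paper. We have introduced the column and row vectors
\[
\ell=\sum_{i=0}^3w_i\,\frac{(a_i^2-x_2)(a_i^2-x_3)}{\bar P'(a_i^2)}\,d\phi_i\,,
\quad w_i=\begin{pmatrix}N(a_i^2)/a_i\\-a_i\end{pmatrix},\quad
\xi_{1,2}=2ms_{1,2}\Big(\pm(c_1-c_2),\,-\frac{c_1+c_2}{2}\Big).
\]

Now define $\alpha=2m(c_1-c_2)^2$, $\beta=\frac12m(c_1+c_2)^2$,
$\bar q=\frac12(q_1+q_2)$, and the symmetric matrices
\begin{equation}
L(s)=-\mat{s}{N}{N}{E}\equiv\eta s^2+Bs+C\,,\qquad
Q=\mat{\alpha}{-\bar q}{-\bar q}{\beta}\,.\label{LQ}
\end{equation}
Then $\bar P=-\det L$ and $L(a_i^2)w_i=0$. Using $\bar q^2-\alpha\beta=q_1q_2$,
the long expression (3.2d) of \cite{bdhm} collapses to
\begin{equation}
P_1=(N+\bar q)^2-(s-\alpha)(E-\beta)=-\det(L+Q)\,,\qquad s=x_1\,.
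\end{equation}
Furthermore, the $q_I$ are the eigenvalues of $\eta^{-1}Q$. The $\xi_I$ are the
corresponding left eigenvectors, with normalisation
\begin{equation}
\xi_1^T\xi_1+\xi_2^T\xi_2=Q\eta^{-1}Q-q_1q_2\,\eta\,.\label{xinorm}
\end{equation}
So mass and charge enter by adding a constant matrix to $L$ in the $x_1$
direction. We shall add a multiple of the same matrix in each of the three
directions.

\section{Charged Rotating Solutions with NUT Parameter}

It is simplest to use a basis in which $\eta$ and $Q$ are diagonal. Choose
signs $\epsilon_I$, with $\epsilon\equiv\epsilon_1\epsilon_2$, and real
constants $q_1\ne q_2$ and $\kappa_I$ such that
\begin{equation}
\kappa_1^2=\epsilon_1q_1(q_1-q_2)\,,\qquad
\kappa_2^2=\epsilon_2q_2(q_2-q_1)\,,\qquad
\kappa_0\equiv\frac{\kappa_1\kappa_2}{q_1-q_2}\,.\label{kappa}
\end{equation}
For example, one may take $\epsilon_1=-\epsilon_2=1$ and $q_1>q_2\ge0$. Let
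$\eta=\diag(\epsilon_1,\epsilon_2)$ and $Q=\diag(\epsilon_1q_1,\epsilon_2q_2)$.
For arbitrary constant symmetric matrices $B$, $C$ and arbitrary constants
$n_\mu$, set
\begin{equation}
L_\mu=\eta x_\mu^2+Bx_\mu+C+n_\mu Q\,,\qquad P_\mu=\epsilon\det L_\mu\,.
\end{equation}
The four Killing coordinates form two column vectors $\psi_0$ and $\psi_1$. For
any triple $f_\mu$ we write $[f]=\sum_\mu f_\mu/U_\mu$, and we define
\begin{gather}
\theta_0=d\psi_0\,,\quad\theta_1=d\psi_1\,,\quad
\theta_2=-\eta^{-1}(B\theta_1+C\theta_0)\,,\qquad
\ell_\mu=\theta_2-(x_\nu+x_\lambda)\theta_1+x_\nu x_\lambda\theta_0\,,\nonumber\\
h=[n]\,,\qquad\omega=[n\ell]\,,\qquad\bH=[L]=\eta+hQ\,,\qquad
\Theta_\mu=\ell_\mu-\bH^{-1}Q\,\omega\,.\label{defs}
\end{gather}
Superscripts label the two components of a column vector, and $h_\mu=\del_\mu h$.

Our main result is that \emph{the configuration}
\begin{equation}
\boxed{\begin{aligned}
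ds_7^2&=(H_1H_2)^{1/5}\sum_{\mu=1}^3\Big(\frac{U_\mu\,dx_\mu^2}{4P_\mu}
+\frac{\Theta_\mu^TL_\mu\Theta_\mu}{U_\mu}\Big)\,,\\
H_I&=1+q_Ih\,,\qquad A^I=\frac{\kappa_I\,\omega^I}{H_I}\,,\qquad
G=\kappa_0\sum_\mu h_\mu\,dx_\mu\wedge\Theta_\mu^1\wedge\Theta_\mu^2\,,\\
A_{(3)}&=\tfrac12G-\tfrac14(A^1\wedge F^2+A^2\wedge F^1)\,,\qquad A_{(2)}=0
\end{aligned}}\label{sol}
\end{equation}
\emph{satisfies all the equations of motion of (\ref{lag}), together with
(\ref{sd}), wherever $H_I>0$ and $P_\mu,U_\mu\neq0$.} The orientation is given
in (\ref{orient}) below.

The formulae are covariant under constant changes of basis. In a general basis
one has $P_\mu=\det L_\mu/\det\eta$, $A^I=\xi_I\omega/H_I$ with $\xi_I$
normalised by (\ref{xinorm}), and $\kappa_0^2=-\det Q$. We may therefore use the
matrices (\ref{LQ}), with $(n_1,n_2,n_3)=(1,n,0)$, which gives
\begin{equation}
P_\mu=(N+n_\mu\bar q)^2-(s-n_\mu\alpha)(E-n_\mu\beta)\,,\qquad s=x_\mu\,.
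\label{seven}
\end{equation}
This family has the seven parameters $(m,a_1,a_2,a_3,\delta_1,\delta_2,n)$. In
this basis the fields remain regular at $\delta_1=\delta_2$, so equal charges
are included by continuity.

For $n=0$ we recover (\ref{bdhm}). To see this, put
$\theta_k=\sum_ia_i^{2k}w_i\,d\phi_i/\bar P'(a_i^2)$ for $k=0,1$. The same
formula then holds for $k=2$, because $L(a_i^2)w_i=0$. Hence $\ell_1=\ell$,
$h=1/U_1$ and $\omega=h\ell$, and the scalars and gauge potentials agree. The
Killing part of the metric is its value at $n_\mu=0$ plus
$\sum_I\epsilon_I(1-H_I^{-1})(\ell^I)^2$, and by (\ref{kappa}) this sum gives the
$K_I^2$ terms. The value at $n_\mu=0$ has the inverse (\ref{inverse}) below.
Inserting
\[
L(s)^{-1}=\sum_i\frac{w_iw_i^T}{\bar P'(a_i^2)(s-a_i^2)}\,,\qquad
\Big[\frac1{x-a_i^2}\Big]=\prod_\mu\frac1{x_\mu-a_i^2}
\]
gives the $d\phi_i^2$ terms of (\ref{bdhm}).

For $\delta_I=0$ the matter fields vanish and $P_\mu=\bar P+2mn_\mu x_\mu$.
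This is the Kerr-NUT-AdS metric of \cite{clp}, so $n$ is the NUT parameter. For
$n\ne0$ the charged solution has $H_I-1\sim nq_I/(x_{23}r^2)$ at large $r$, in
contrast to the $r^{-4}$ decay in (\ref{bdhm}).

\section{The Equations of Motion}

\subsection{Preliminary identities}

Let $\Sigma=x_1+x_2+x_3$. We have $[1]=[x]=0$, $[x^2]=1$ and $[x^3]=\Sigma$.
Also $\del_\mu(1/U_\nu)=1/(x_{\nu\mu}U_\nu)$ for $\nu\ne\mu$. If each $f_\mu$
depends only on $x_\mu$, it follows that
\begin{equation}
\del_\mu[f]=\frac{f'_\mu}{U_\mu}
+\sum_{\nu\ne\mu}\frac{f_\nu-f_\mu}{x_{\nu\mu}U_\nu}\,,\qquad
\del_\mu[xf]=x_\mu\del_\mu[f]+[f]\,,\qquad\sum_\mu\del_\mu[f]=[f']\,.\label{dd}
\end{equation}
Apply these to $n$, $xn$ and $x^2n$, and write $\hat h=[xn]$. This gives
\begin{equation}
\sum_\mu h_\mu=0\,,\quad\sum_\mu x_\mu h_\mu=-2h\,,\quad
\sum_\mu x_\mu^2h_\mu=-\hat h-\Sigma h\,,\quad
\del_\nu h_\mu=\frac{h_\mu-h_\nu}{x_{\mu\nu}}\ \ (\nu\neq\mu)\,.\label{hid}
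\end{equation}
In particular $\del_\mu h_\mu=-\sum_{\nu\ne\mu}(h_\mu-h_\nu)/x_{\mu\nu}$.
Substituting this and relabelling the double sum, we find for any $u_\mu$ that
\begin{equation}
\sum_\mu\frac{\del_\mu(f_\mu h_\mu)}{U_\mu}\,u_\mu
=\sum_\mu h_\mu\Big(\del_\mu[f]\,u_\mu
+\sum_{\nu\ne\mu}\frac{f_\nu}{U_\nu}\,\frac{u_\nu-u_\mu}{x_{\nu\mu}}\Big).
\label{key}
\end{equation}

Let $\vartheta_\mu=\theta_1-x_\mu\theta_0$ and $\bH_\mu=h_\mu Q$. Then
$\Theta_\mu-\Theta_\nu=x_{\mu\nu}\vartheta_\lambda$, $\del_\mu\ell_\mu=0$ and
$\del_\mu\ell_\nu=-\vartheta_\lambda$. Hence $\del_\mu\omega=h_\mu\ell_\mu$, and
\begin{equation}
\del_\mu(\bH^{-1}Q\omega)=\bH^{-1}\bH_\mu\Theta_\mu\,,\qquad
F^I=\frac{\kappa_I}{H_I}\sum_\mu h_\mu\,dx_\mu\wedge\Theta^I_\mu\,.\label{F}
\end{equation}

Lagrange interpolation gives $[x^k\ell]=\theta_k$ for $k=0,1,2$. Therefore
$[L\ell]=Q\omega$ and $[L\Theta]=0$. Denote the Killing part of $ds^2$ by
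$\gamma$, and set $M_\mu=L_\mu/U_\mu$. We introduce two auxiliary coordinates
$\psi_2$, the coframe
$V_\mu=d\psi_2-(x_\nu+x_\lambda)\theta_1+x_\nu x_\lambda\theta_0$, and the
six-dimensional metric
\begin{equation}
\hat\gamma=\sum_\mu V_\mu^TM_\mu V_\mu
=\gamma+(d\psi_2-\zeta)^T\bH\,(d\psi_2-\zeta)\,,\qquad
\zeta=\theta_2-\bH^{-1}Q\omega\,.\label{six}
\end{equation}
The second equality uses $[L\Theta]=0$. This is a matrix version of the torus
part of an orthotoric metric \cite{acg}.

Taking determinants in (\ref{six}) gives $\det\gamma=P_1P_2P_3/Z$. Thus
$\det g=-\Delta^2/(64Z)$, where $\Delta=x_{12}x_{23}x_{31}$. For a 1-form
$\upsilon=\sum_\mu\upsilon_\mu(x)\,dx_\mu$ we then have
\begin{equation}
\Div\upsilon=4\sum_\mu U_\mu^{-1}\del_\mu(P_\mu\upsilon_\mu)\,.\label{div}
\end{equation}
Let $a=\pi_0\cdot\theta_0+\pi_1\cdot\theta_1$ be a 1-form with constant
coefficients, and put $\Pi_\mu=\pi_0+x_\mu\pi_1$, so that $a=[\Pi\cdot\Theta]$.
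Inverting (\ref{six}) gives the inner products
\begin{equation}
\Gamma_{\mu\nu}\equiv\langle\Theta_\mu,\Theta_\nu^T\rangle
=\delta_{\mu\nu}M_\mu^{-1}-\bH^{-1}\,,\qquad
\langle\Theta_\mu,a\rangle=L_\mu^{-1}\Pi_\mu\,,\qquad
\langle a,a\rangle=[\Pi^TL^{-1}\Pi]\,.\label{inverse}
\end{equation}

For a $2\times2$ matrix we write $|X|=\epsilon\det X$ and
$\tilde X=\epsilon\adj X$, which is linear in $X$. Then $\tilde XX=|X|$ and
$\tilde XY+\tilde YX=\tr\tilde XY=|X+Y|-|X|-|Y|$. In particular $|L_\mu|=P_\mu$,
$|Q|=q_1q_2$, $|\bH|=Z$ and $\tr\tilde\eta\bH=T$. Finally, (\ref{inverse}),
(\ref{kappa}) and the relation $q_1H_2-q_2H_1=q_1-q_2$ imply
\begin{equation}
\adj\Gamma_{\mu\nu}=\epsilon\Big(\delta_{\mu\nu}\frac{U_\mu L_\mu}{P_\mu}
-\frac{\bH}{Z}\Big),\quad
\diag(\kappa_1^2,\kappa_2^2)=ZQ\bH^{-1}Q-q_1q_2\bH\,,\quad
\kappa_0^2=-\epsilon q_1q_2\,.\label{alg}
\end{equation}

\subsection{The self-duality and gauge-field equations}

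By (\ref{hid}) and (\ref{F}), the coefficient of $dx_1\wedge dx_2$ in $dG$ is
\[
\kappa_0\,x_{12}(h_1+h_2)\,\vartheta_3^1\wedge\vartheta_3^2
-\frac{\kappa_0(q_1-q_2)}{Z}\,h_1h_2\,
(\Theta_1^1\wedge\Theta_2^2-\Theta_2^1\wedge\Theta_1^2)\,.
\]
The second term is the corresponding coefficient of $F^1\wedge F^2$. Since
$h_1+h_2=-h_3$, we obtain
\begin{equation}
F_{(4)}=\tfrac12(dG-F^1\wedge F^2)=-\frac{\kappa_0}{2}\sum_{\rm cyclic}
x_{12}\,h_3\,dx_1\wedge dx_2\wedge\vartheta_3^1\wedge\vartheta_3^2\,.
\end{equation}
We choose the orientation
\begin{equation}
{*1}=-\frac{\epsilon\,\Delta}{8Z^{1/2}}\,{\cal V}\,,\qquad
{\cal V}=dx_1\wedge dx_2\wedge dx_3\wedge
\theta_0^1\wedge\theta_0^2\wedge\theta_1^1\wedge\theta_1^2\,.\label{orient}
\end{equation}
It remains to show that $\Phi\wedge F_{(4)}=-Z^{1/2}\langle\Phi,G\rangle\,{*1}$
for every 3-form $\Phi$. By cyclic symmetry it suffices to take
$\Phi=dx_3\wedge a\wedge a'$, since both sides vanish on forms with any other
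number of $dx$ legs. Let ${\cal D}=\det(\Pi_3,\Pi_3')$. Modulo $\vartheta_3$ we
have $a=\Pi_3\cdot\theta_0$, so the left side is
$-\frac12\kappa_0x_{12}h_3{\cal D}{\cal V}$. By (\ref{inverse}),
$\langle\Phi,G\rangle=4\epsilon\kappa_0h_3{\cal D}/U_3$. As
$\Delta/U_3=-x_{12}$, the two sides agree. This proves (\ref{eomG}) and
(\ref{sd}).

The $x_\mu$ components of (\ref{eomF}) are trivially satisfied. For the others,
contract with $a$ and define the row vector $f_\mu=\Pi_\mu^T\tilde L_\mu$, which
depends only on $x_\mu$. With $\bK=[xL]$, equation (\ref{dd}) gives
\begin{equation}
[f]=\pi_0^T\tilde\bH+\pi_1^T\tilde\bK\,,\qquad
\del_\mu[f]=\Pi_\mu^T\tilde\bH_\mu+\pi_1^T\tilde\bH\,.\label{fid}
\end{equation}
Using (\ref{key}) with $u_\mu=1$, and $\sum_\mu h_\mu=0$, the left side of the
first equation in (\ref{eomF}) becomes
\[
4\kappa_1\sum_\mu\frac1{U_\mu}\del_\mu\Big(\frac{h_\mu f_\mu^1}{H_2}\Big)
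=\frac{4\kappa_1q_2}{H_2^2}\sum_\mu h_\mu^2
\big((\tilde\bH-\tilde M_\mu)\Pi_\mu\big)^1\,.
\]
By (\ref{inverse}) and (\ref{alg}), its right side is
\[
\langle a\wedge F^2,G\rangle
=-\frac{4\kappa_0\kappa_2}{H_2}\sum_\mu\frac{h_\mu^2}{U_\mu}
\big(\adj\Gamma_{\mu\mu}\,\tilde L_\mu\Pi_\mu\big)^1
=-\frac{4\epsilon_2\kappa_0\kappa_2}{H_2^2}\sum_\mu h_\mu^2
\big((\tilde\bH-\tilde M_\mu)\Pi_\mu\big)^1\,.
\]
These are equal because $-\epsilon_2\kappa_0\kappa_2=\kappa_1q_2$. The second
equation follows by exchanging $I=1$ and $I=2$, which leaves $G$ unchanged.

\subsection{The Einstein equations along the Killing directions}

Let $j_\mu=\gamma^{-1}\del_\mu\gamma$ and
$J_\mu=\hat\gamma^{-1}\del_\mu\hat\gamma$. The standard formulae for reduction on
a torus, with the dilaton term included, give
\begin{equation}
a\,{\cal R}=-2\sum_\mu\frac{\del_\mu(P_\mu\,aj_\mu)}{U_\mu}\,,\quad
{\cal R}_{\mu\nu}=S_{\mu\nu}-\tfrac14\tr j_\mu j_\nu\,,\quad
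S_{\mu\nu}\equiv R^{(3)}_{\mu\nu}
-\tfrac12\nabla_\mu\nabla_\nu\ln|P_1P_2P_3|\,.\label{red}
\end{equation}
Here $a\,{\cal R}$ is the 1-form $a_m{\cal R}^m{}_n\,dx^n$, and $S_{\mu\nu}$ is
computed in the three-metric $\sum_\mu U_\mu dx_\mu^2/(4P_\mu)$. The mixed
components of (\ref{eomR}) vanish on both sides, by the reflection
$\psi_k\to-\psi_k$.

Since $\del_\mu V_\nu=(V_\nu-V_\mu)/x_{\mu\nu}$, the non-zero $2\times2$ blocks
of $J_\mu$ in the coframe $V$ are
\begin{equation}
(J_\mu)_{\mu\mu}=M_\mu^{-1}\del_\mu M_\mu\,,\qquad
(J_\mu)_{\mu\nu}=-\frac{M_\mu^{-1}M_\nu}{x_{\mu\nu}}\,,\qquad
(J_\mu)_{\nu\nu}=-(J_\mu)_{\nu\mu}=\frac1{x_{\mu\nu}}\,.\label{J}
\end{equation}
For fixed $\mu$, define the triple $\Lambda_\mu=L_\mu'$ and
$\Lambda_\nu=(L_\nu-L_\mu)/x_{\nu\mu}$ for $\nu\ne\mu$. Then (\ref{J}) gives
$\vartheta_\mu J_\mu=-\theta_0$ and $\theta_0J_\mu=L_\mu^{-1}[\Lambda V]$, where
we used $\theta_0=[V]$. By (\ref{dd}), $[\Lambda]=\bH_\mu$. The quadratic
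polynomial that takes the three values $\Lambda$ is therefore
\begin{equation}
\Lambda(s)=\bH\,(s+x_\mu)+\bB+\bH_\mu(s-x_\nu)(s-x_\lambda)\,,\qquad
\bB\equiv\bK-\Sigma\bH=B+(\hat h-\Sigma h)Q\,.\label{Lam}
\end{equation}
Writing $a=\Pi_\mu\cdot\theta_0+\pi_1\cdot\vartheta_\mu$, we find
\begin{equation}
P_\mu\,aJ_\mu=-P_\mu\,\pi_1\cdot\theta_0+f_\mu Y_\mu\,,\qquad
Y_\mu=\bH\theta_1+(\bB+x_\mu\bH)\theta_0+\bH_\mu V_\mu\,.\label{aJ}
\end{equation}

We now differentiate. Since $\del_\mu\bB=(x_\mu-\Sigma)\bH_\mu$, the derivative
of the first two terms of $Y_\mu$ is
$\bH\theta_0+\bH_\mu(\theta_1+(2x_\mu-\Sigma)\theta_0)$. For the last term we use
(\ref{key}) with $u_\mu=QV_\mu$, together with
\[
\sum_{\mu\ne\nu}h_\mu\vartheta_\lambda
=-h_\nu\big(\theta_1+(2x_\nu-\Sigma)\theta_0\big)-2h\theta_0\,,\qquad
\sum_\mu\bH_\mu V_\mu=2(\eta-\bH)\theta_1+(B-\bB)\theta_0\,,
\]
both of which follow from (\ref{hid}). The terms containing $2x_\mu-\Sigma$
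cancel, leaving
\begin{equation}
\sum_\mu\frac{\del_\mu(f_\mu Y_\mu)}{U_\mu}
=[f'](\bH\theta_1+\bB\theta_0)+[xf']\bH\theta_0+[f](2\eta-\bH)\theta_0
+\sum_\mu\del_\mu[f]\,\bH_\mu V_\mu\,.\label{sum}
\end{equation}
Into this we substitute (\ref{fid}) and
\[
[f']=\pi_1^T(\tilde\bH+2\tilde\eta)\,,\qquad
[xf']=2\pi_0^T\tilde\eta+\pi_1^T(\tilde\bK+2\Sigma\tilde\eta+\tilde B)\,.
\]
The first term of $\del_\mu[f]$ contributes
$q_1q_2\sum_\mu h_\mu^2\,\Pi_\mu\cdot V_\mu$. In what remains, the matrices
between $\pi_0$ and $\theta_0$, and between $\pi_1$ and $\theta_1$, both equal
$2(\tilde\eta\bH+\tilde\bH\eta)-\tilde\bH\bH=2T-Z$. There is no $\pi_0\theta_1$
term. The matrix between $\pi_1$ and $\theta_0$ is
\begin{equation}
2(\tilde\eta\bK+\tilde\bK\eta)+\tilde B\bH+\tilde\bH B
=[\tilde L'L+\tilde LL']=[P']\,,\label{Pp}
\end{equation}
which cancels the contribution of the first term in (\ref{aJ}).

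By (\ref{six}), $aj_\mu$ is obtained from $aJ_\mu$ by setting $d\psi_2=\zeta$,
that is, $V_\mu=\Theta_\mu$. Since
$\del_\mu\zeta=-\bH^{-1}\bH_\mu\Theta_\mu$, the derivative acquires one more
term, and we arrive at
\begin{equation}
a\,{\cal R}=(2Z-4T)\,a+2\sum_\mu h_\mu^2
\Big(\frac{f_\mu Q\bH^{-1}Q\,\Theta_\mu}{U_\mu}
-q_1q_2\,\Pi_\mu\cdot\Theta_\mu\Big).
\end{equation}
On the other hand, the $F^I$ and $G$ terms in (\ref{eomR}), contracted with $a$,
are
\[
2\sum_\mu\frac{h_\mu^2}{U_\mu}\,f_\mu\Big(\frac{\diag(\kappa_1^2,\kappa_2^2)}{Z}
+\kappa_0^2\adj\Gamma_{\mu\mu}\Big)\Theta_\mu\,.
\]
By (\ref{alg}), this is exactly what is required.

\subsection{The remaining Einstein equations and the scalar equations}

Let $r_k=\sum_{\nu\ne1}x_{1\nu}^{-k}$. The curvature formulae for a diagonal
metric give
\begin{align*}
S_{12}&=-\frac1{4x_{12}}\Big(\frac{P_1'}{P_1}-\frac{P_2'}{P_2}\Big),\\
S_{11}&=\frac{r_1^2+r_2}{4}-\frac{P_1''}{2P_1}+\frac{P_1'^2}{4P_1^2}
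-\frac{U_1}{2P_1}\sum_{\nu\ne1}\frac1{U_\nu}\,
\del_\nu\Big(\frac{P_\nu}{x_{\nu1}}\Big).
\end{align*}
From (\ref{J}) we find $\tr J_1J_2=4S_{12}$ and, with $\Lambda$ defined for
$\mu=1$,
\[
\tr J_1^2=\frac{P_1'^2}{P_1^2}-\frac{2|L_1'|+2r_1P_1'}{P_1}+2(r_1^2+r_2)
+\frac{2U_1}{P_1}\sum_{\nu\ne1}
\frac{P_1+P_\nu-x_{\nu1}^2|\Lambda_\nu|}{x_{\nu1}^2U_\nu}\,.
\]
Since $\sum_{\nu\ne1}1/(x_{\nu1}^2U_\nu)=-(r_1^2+r_2)/(2U_1)$, these combine to
give
\[
\frac{4P_1}{U_1}\Big(S_{11}-\tfrac14\tr J_1^2\Big)
=2\big[\,|\Lambda|\,\big]-2\del_1[P']\,.
\]
To evaluate the first term, expand (\ref{Lam}) in powers of $u=s-x_1$, and use
$[u^2]=1$, $[u^3]=x_{21}+x_{31}$ and $[u^4]=[u^3]^2-U_1$. For the second, use
(\ref{Pp}) and $\del_1\bK=x_1\bH_1+\bH$. The results are
\[
\big[\,|\Lambda|\,\big]=Z+\tr\tilde L_1'\bH_1-q_1q_2U_1h_1^2\,,\qquad
\del_1[P']=2T+\tr\tilde L_1'\bH_1\,.
\]
Next, put $W=\sum_Iq_I^2/H_I^2$. Equation (\ref{six}) implies
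\[
\tr J_\mu J_\nu=\tr j_\mu j_\nu
+h_\mu h_\nu\big(W+2\tr Q\bH^{-1}Q\,\Gamma_{\mu\nu}\big).
\]
Collecting these results in (\ref{red}), we obtain
\begin{equation}
{\cal R}_{\mu\nu}=(2Z-4T)\,g_{\mu\nu}+h_\mu h_\nu\Big[-\frac W4
+\frac{\delta_{\mu\nu}}2\Big(\tr Q\bH^{-1}QM_\mu^{-1}
-q_1q_2\frac{U_\mu^2}{P_\mu}\Big)\Big].\label{Rbase}
\end{equation}
The first three terms on the right of (\ref{eomR}) are
\[
h_\mu h_\nu\Big[\frac14\Big(\frac{q_1}{H_1}-\frac{q_2}{H_2}\Big)^2
+\frac1{2Z}\sum_I\kappa_I^2\,\Gamma_{\mu\nu}^{II}
+\frac{\kappa_0^2}2\det\Gamma_{\mu\nu}\Big],
\]
where
\begin{equation}
\epsilon\det\Gamma_{\mu\nu}=\frac1Z
+\delta_{\mu\nu}\Big(\frac{U_\mu^2}{P_\mu}-\frac{\tr\bH M_\mu^{-1}}{Z}\Big).
\label{detG}
\end{equation}
Substituting (\ref{alg}) reproduces the bracket in (\ref{Rbase}). This completes
the proof of (\ref{eomR}).

For the scalars, note that $\tr j_\mu=\del_\mu\ln(P_1P_2P_3/Z)$. Also
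$P_\mu''=2\tr\tilde\eta L_\mu+2|L_\mu'|$, so that $[P'']=2T+8$. The trace of
(\ref{eomR}) over the four Killing directions therefore reads
\[
\tfrac12\Div\del\ln Z-4T-16
=\tfrac14\sum_I\frac{H_I^2}{Z}(F^I)^2+\tfrac16G^2+4(2Z-4T)\,,
\]
which is (\ref{eomZ}). Only the equation ${\cal E}_\chi=0$ for $\chi$ is left.
Because all the other equations hold, the contracted Bianchi identity reduces to
${\cal E}_\chi\,d\chi=0$. Now $d\chi=(q_1-q_2)\,dh/(2Z)$ is non-zero on a dense
set, unless $h\equiv0$, in which case the matter fields are trivial. In either
case ${\cal E}_\chi=0$, and the proof is complete.

\subsection{Two consequences}

First, by (\ref{div}) and (\ref{inverse}) the massless wave equation of $ds_7^2$
separates. The function
$e^{i(\pi_0\cdot\psi_0+\pi_1\cdot\psi_1)}\prod_\mu\Psi_\mu(x_\mu)$ solves it if
\begin{equation}
4(P_\mu\Psi_\mu')'-\Pi_\mu^TL_\mu^{-1}\Pi_\mu\,\Psi_\mu=(b_0+b_1x_\mu)\Psi_\mu
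\end{equation}
for two constants $b_0$, $b_1$. The Hamilton-Jacobi equation of $ds^2$ separates
for the same reason. This extends results of \cite{chow08,chow11}.

Second, the NUT parameter cannot be removed by a change of coordinates, even a
local or complex one. Take $q_1q_2\ne0$ and $q_1\ne q_2$, and consider the tensor
\[
{\cal T}_{mn}=\frac{\del_mH_1\del_nH_2}{Z}-\frac12G_{mpq}G_n{}^{pq}
+\sum_{I\ne J}\frac{H_J-1}{H_I-H_J}\,\frac{H_I^3}{Z}\,F^I_{mp}F^I_n{}^p\,.
\]
By (\ref{detG}), ${\cal T}_{\mu\nu}=q_1q_2\delta_{\mu\nu}h_\mu^2U_\mu^2/P_\mu$.
At a generic point the $x$ directions form the smallest ${\cal T}$-invariant
subspace containing $\nabla H_1$. Dividing the eigenvalues on this subspace by
$4(H_1-1)(H_2-1)$ gives three scalar invariants,
\[
I_\mu=\frac{U_\mu h_\mu^2}{h^2}\,,\qquad\text{where}\quad
\frac{h_1}{h}=\frac{n_3-n_2}{n_1x_{23}+n_2x_{31}+n_3x_{12}}
-\frac1{x_{12}}-\frac1{x_{13}}\quad\text{and cyclically}.
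\]
They are rational functions of $x_{12}/x_{13}$. For the black hole of
\cite{bdhm}, which has $n_2=n_3$, they obey $(I_2-1)(I_3-1)=1$. If the $n_\mu$
are distinct, all three have a pole at $x_\mu=n_\mu$, so no such relation can
hold. At that pole
\[
I_1:I_2:I_3=(n_2-n_3):(n_3-n_1):(n_1-n_2)\,,
\]
whereas one of the $I_\mu$ stays finite at each of the other poles. Hence $n$ is
determined by the local geometry, up to permutations of the $x_\mu$.

\section{The Cohomogeneity-One Limit}

As in the neutral case, Misner strings are to be expected for generic values of
the NUT parameter. We now show that the family nevertheless has limits that are
regular black holes. We expand $x_2$ and $x_3$ about double roots of $P_2$ and
$P_3$, a device also used for instance in \cite{ffm}. The essential point is to
arrange that only one Killing direction is fibred over the two resulting
surfaces.

Take parameters $0<b<\frac12$, $c>0$, $0<\hat m<4b$ and $\tau$, where $\tau$
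will be large. With $p=1+2c$, let
\begin{gather}
\eta=\mat{b-1}{-b-c}{-b-c}{\tau},\qquad B=\mat0pp{2b-2\tau},\qquad
C=\mat000{-p},\nonumber\\
Q=\mat{-b}{b-c}{b-c}{\tau+2c-2b}.
\end{gather}
Put $D=-\det\eta$, $\alpha_S=b+2c$ and $\alpha_H=\tau-b-2c$, all of which are
positive for large $\tau$. As $\tau\to\infty$,
\begin{equation}
\eta^{-1}Q\to\frac1{1-b}\mat b{-2b}0{1-b},\qquad q_1\to1\,,\qquad
q_2\to\frac b{1-b}<1\,.\label{qlim}
\end{equation}
The eigenvector for $q_1$ has positive $\eta$-norm when $\tau$ is large. So
$\epsilon_1=-\epsilon_2=1$, and the solution is real.

These matrices have been chosen so that, with $\bv(s)=(1,s)^T$ and
$L=\eta s^2+Bs+C$,
\begin{equation}
L\bv=s^2\begin{pmatrix}\alpha_S-(b+c)s\\ \tau s+b-c-2\tau\end{pmatrix},\qquad
(L+Q)\bv=(s-1)^2\begin{pmatrix}-b-(b+c)s\\ \tau s+b-c\end{pmatrix}.\label{Lv}
\end{equation}
We set $(n_1,n_2,n_3)=(-\hat m,\,1,\,\varepsilon^2\alpha_S/b)$ and
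\[
x_1=-\rho\,,\quad x_2=1+\varepsilon y\,,\quad x_3=\varepsilon z\,,\qquad
\psi_0=\begin{pmatrix}(\phi+\phi')/\varepsilon\\ t+\phi'/\varepsilon\end{pmatrix},
\quad
\psi_1=\begin{pmatrix}\phi'/\varepsilon\\ \psi+\phi'/\varepsilon\end{pmatrix},
\]
and send $\varepsilon\to0$. Regard $\Pi(s)=\pi_0+s\pi_1$ as a pair of vector
fields, with $\pi_k=\del/\del\psi_k$. Then
\[
\Pi^2=\del_t+s\del_\psi\,,\qquad
\bv\cdot\Pi=\varepsilon(1-s)\del_\phi+\varepsilon s\del_{\phi'}+s(s-1)\del_\psi\,.
\]
For any symmetric matrix $L$ with entries $l_{IJ}$,
\[
\det L=l_{22}\,\bv^TL\bv-\big((L\bv)^2\big)^2\,,\qquad
\Pi^TL^{-1}\Pi=\frac{(\Pi^2)^2}{l_{22}}
+\frac{\big(l_{22}\,\bv\cdot\Pi-(L\bv)^2\,\Pi^2\big)^2}{l_{22}\det L}\,,
\]
where $\Pi^2$ and $(L\bv)^2$ denote second components. By (\ref{Lv}),
$(L_\mu\bv)^2=O(\varepsilon^2)$ for $\mu=2,3$. To leading order, $l_{22}=-p$ and
$\det L_3=\varepsilon^2p\alpha_S(1-z^2)$ for $\mu=3$, while $l_{22}=-1$ and
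$\det L_2=-\varepsilon^2\alpha_Hy^2$ for $\mu=2$. The inverse metric
(\ref{inverse}) therefore has a regular limit.

In this limit $\del_\phi$ and $\del_{\phi'}$ occur only in the combinations
$\del_\phi-z\del_\psi$ and $\del_{\phi'}+y\del_\psi$. The remaining Killing part
of the inverse metric is
\[
\frac{\Pi^TL_1^{-1}\Pi}{U}+\frac{\del_t^2}{p\rho}
-\frac{(\del_t+\del_\psi)^2}{1+\rho}\,,\qquad
\Pi=\begin{pmatrix}\rho\,(\del_t+\del_\psi)\\ \del_t-\rho\,\del_\psi\end{pmatrix},
\qquad U=\rho(1+\rho)\,.
\]
Its determinant is $-ZU/(pP)$, where $P=-\det L_1/D$, as follows from the
formula for $\det\gamma$. Inverting, we obtain
\begin{equation}
ds^2=-\frac{UP}{Y}\,dt^2+\frac{U\,d\rho^2}{4P}
+\frac{pY}{ZU^2}\,(\sigma-\Omega\,dt)^2
+\frac{D\rho}{4p\alpha_S}\,ds^2_{S^2}
+\frac{D(1+\rho)}{4\alpha_H}\,ds^2_{H^2}\,,\label{bh}
\end{equation}
where the last two metrics have curvature $\pm1$. With $\bv=\bv(-\rho)$,
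\begin{gather}
Y=\frac{\bv^TL_1\bv}{D}+\Big(\rho-\frac{1+\rho}{p}\Big)P\,,\qquad
\Omega=\frac\rho Y\Big(P-\frac{\bv^TL_1\bv(1)}{D}\Big),\qquad
H_I=1+q_I\frac{\rho-\hat m}{U}\,,\nonumber\\
\sigma=d\psi+z\,d\phi-y\,d\phi'\,,\qquad
d\sigma=\frac{\sqrt D}{2}\Big(\frac{{\rm vol}_{S^2}}{\alpha_S\sqrt p}
-\frac{{\rm vol}_{H^2}}{\alpha_H}\Big).
\end{gather}

The form fields also converge. The vectors dual to $\Theta_\mu$ are
$L_\mu^{-1}\Pi_\mu$, and the bivector dual to $\Theta_\mu^1\wedge\Theta_\mu^2$ is
$(\bv\cdot\Pi)\wedge\Pi^2/\det L_\mu$. For $\mu=2,3$ both are $O(1/\varepsilon)$,
while $dx_\mu=O(\varepsilon)$. We find
\begin{equation}
F^I=\frac{\xi_I}{H_I}\Big(-h_1\,d\rho\wedge\Theta_1
+U_2h_2\,\bv(1)\,dy\wedge d\phi'+U_3h_3\,\bv(0)\,dz\wedge d\phi\Big).\label{Flim}
\end{equation}
Similarly $G$ is a combination of $d\rho\wedge dt\wedge\sigma$,
${\rm vol}_{S^2}\wedge(\del_t)^\flat$ and
${\rm vol}_{H^2}\wedge(\del_t+\del_\psi)^\flat$, where $\flat$ denotes the metric
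dual. By (\ref{defs}), the coefficients in $F^I$ and $G$ are functions of $\rho$
with no poles where $UZ\ne0$. All fields are analytic in $\varepsilon$ at
$\varepsilon=0$, so the limit satisfies the equations of motion.

We now show that \emph{for all sufficiently large $\tau$, the metric (\ref{bh})
has a regular non-degenerate horizon, with no singularities or closed timelike
curves outside it}. The entries of $L_1$ are
\[
l_{11}=-(1-b)(\rho^2-\rho_0^2)\,,\qquad
l_{12}=-(b+c)\rho^2-p\rho-\hat m(b-c)\,,\qquad
l_{22}=\tau R-2b\rho-p-2\hat m(c-b)\,,
\]
where $\rho_0=\sqrt{b\hat m/(1-b)}$ and $R=\rho^2+2\rho-\hat m$. Since
$\hat m<4b$ we have $2\rho_0>\hat m$, and so $R>0$ for $\rho\ge\rho_0$. As
$\tau\to\infty$, the following quartic polynomials converge coefficient by
coefficient:
\[
P\to(\rho^2-\rho_0^2)\,R\,,\qquad
\frac{\bv^TL_1\bv}{D}-\frac Pp\to
\Big(\frac{\rho^2}{1-b}-\frac{\rho^2-\rho_0^2}{p}\Big)R\,.
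\]
Hence, for large $\tau$, the largest root $\rho_+$ of $P$ is simple and close to
$\rho_0$. The second limit has positive leading coefficient and is positive on a
neighbourhood of $[\rho_0,\infty)$. As $Y$ exceeds the second polynomial by
$(1-1/p)\rho P$, we get $Y>0$ for all $\rho\ge\rho_+$. Finally, $h$ is bounded in
this range and $1+h=R/U$ is bounded away from zero, so (\ref{qlim}) gives
$H_I>0$.

It follows that $t$ is a time function for $\rho>\rho_+$. The metric extends
analytically through a non-degenerate Killing horizon at $\rho_+$, in the usual
ingoing coordinates. The form fields extend too: $dt$ and $\sigma$ appear either
wedged with $d\rho$, or in the duals of Killing vectors. At large $\rho$ we have
$H_I\to1$ and
\[
ds_7^2\to\frac{d\rho^2}{4\rho^2}+\rho\Big(p\,(dt-\sigma)^2-\sigma^2
+\frac{D}{4p\alpha_S}ds^2_{S^2}+\frac{D}{4\alpha_H}ds^2_{H^2}\Big),
\]
so the solution is asymptotically locally AdS$_7$. It rotates, since
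$\Omega(\infty)=p/(p-1)$ whereas $\Omega(\rho_+)\to1$ for large $\tau$.

We may replace $H^2$ by a compact surface of any genus greater than one. The
1-form $\sigma$ is then a connection on a circle bundle whenever
$\alpha_H/(\alpha_S\sqrt p)$ is rational, which holds for a dense set of values of
$\tau$. The form $dt$ is not fibred, so there is no Misner string.

Both gauge fields carry magnetic flux. At infinity $U_2h_2$ and $U_3h_3$ tend to
$-1$. The form (\ref{Flim}) can therefore be exact only if it becomes
proportional to $d\sigma$ there, that is, if $\xi_I(\bv(0)+\bv(1))=0$. This does
not happen for large $\tau$, because by (\ref{qlim}) the directions of $\xi_1$
and $\xi_2$ approach $(0,1)$ and $(1-2b,2b)$.

\section{Conclusions}

We have obtained a seven-parameter solution of seven-dimensional gauged
supergravity, with mass, NUT parameter, two charges and three rotation
parameters. It contains the general black hole of \cite{bdhm} and the
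Kerr-NUT-AdS metric of \cite{clp}. Its description in terms of a matrix
polynomial allowed us to prove the field equations analytically, and the proof
covers those two solutions as special cases. A limit with three distinct $n_\mu$
gives regular rotating black holes with magnetic flux and non-spherical horizons.

Several questions remain open. We have not determined the supersymmetric limit
or the thermodynamics for $n\ne0$, nor classified all the regular members of the
family. The black holes of section 5 are regular in seven dimensions, but a lift
to M-theory would also require their magnetic fluxes to be quantised, which we
have not imposed. It would be interesting to study these solutions as duals of
the $(2,0)$ theory on curved backgrounds.

\end{document}
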